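# A Kahn–Kalai–Linial Theorem for Blame in Boolean Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Importance values such as *influence* and *blame* rate the variables of a Boolean function by their impact on its outcome. A basic question about any such value is how small it can be for all variables at once. For the influence, the answer is the theorem of Kahn, Kalai, and Linial (KKL). In this paper, we address the question for blame. For every $1\le s\le\sqrt n$, we show that a Boolean function $f$ on $n$ variables has a variable that fewer than $s$ flips make critical with probability $\Omega\big(\mathrm{Var}(f)\frac{s^2}{n}\ln\frac{en}{s^2}\big)$. KKL is the case $s=1$, and the bound is optimal for every $s$. It follows from a strengthening of Talagrand's influence inequality by the factor $s^2$. We further prove that the squares of Chockler and Halpern's blame values sum to $\Omega(1/\ln(1/\mathrm{Var}(f)))$, which is again optimal, and we establish an inequality that links blame, influence, and Shapley values.

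## 1 Introduction

Measuring how much a variable matters to a Boolean function is a recurring task in verification, causal reasoning, and the theory of voting. The *influence* [Ben-Or and Linial, 1985] is the probability that a variable is *critical*, i.e., that flipping it changes the outcome. *Responsibility* and its expectation, *blame* [Chockler and Halpern, 2004; Chockler et al., 2008], also give credit to a variable that becomes critical after some other variables are flipped. Similar higher orders of criticality have been proposed for voting power [Beisbart, 2008; Dall'Aglio et al., 2016]. A third family of values comes from cooperative games [Hammer et al., 2000]. Harder et al. [2023] placed these notions in one axiomatic class of *importance value functions (IVFs)*. They parametrized blame by a *share function* and obtained the influence as one end of this scale.

The axioms compare importance values with each other but say little about their size. For the influence, the size is well understood. Ben-Or and Linial [1985] constructed the nearly balanced *tribes* function, in which all influences are $O(\ln n/n)$. Kahn, Kalai, and Linial [1988] proved this optimal, and Talagrand [1994] extended their theorem to an inequality on the whole vector of influences. We are not aware of corresponding results for blame. Harder et al. list global values of this kind as future work.

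Such results do not follow by combining KKL with isoperimetry. A set of assignments of measure $\ln n/n$ may grow by only a constant factor when we add all assignments within distance $\sqrt{n/\ln n}$. We show that, nevertheless, the assignments within distance $r$ of making some fixed variable critical have measure at least about $r^2/n$, with a further logarithmic gain. The reason is that the critical assignments of different variables constrain one another.

**Contributions and outline.** Our main contribution is a sharp Talagrand inequality and KKL theorem for every radius of criticality (Section 4.1). They rest on a locality property of responsibility (Section 3). We then give a sharp lower bound on the squared blame values (Section 4.2) and relate blame to influence and Shapley values (Section 4.3). Finally, we construct functions that spread blame thinly (Section 5). This determines the least possible maximal blame up to constants for all exponential and threshold share functions, and up to logarithmic factors for all polynomial ones.

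**Supplemental material.** Complete proofs are given in the appendix.

## 2 Preliminaries

Let $X$ be a set of $n$ variables. We write $c$ and $C$ for positive absolute constants, whose values may change between occurrences, and put $t_+=\max(t,0)$.

**Assignments and Boolean functions.** For an assignment $\mathbf u\in\{0,1\}^X$ and $S\subseteq X$, let $\mathbf u^S$ be $\mathbf u$ with the variables in $S$ flipped. We abbreviate $\mathbf u^{\{x\}}$ by $\mathbf u^x$. For a real- or vector-valued function $g$ on assignments, put
$$\nabla_xg(\mathbf u)=g(\mathbf u)-g(\mathbf u^x).$$
Throughout, $f\colon\{0,1\}^X\to\{0,1\}$ is not constant. Variable $x$ is *critical* at $\mathbf u$ if $\nabla_xf(\mathbf u)\neq0$. Variables that are nowhere critical have importance zero and are omitted from all sums.

**Expectations.** Probabilities refer to a uniformly random assignment. We write $\hat f(S)$ for the Fourier coefficients of $f$ [O'Donnell, 2014].

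**Blame.** We follow Harder et al. [2023]. Let $\mathrm{scs}^{\mathbf u}_x(f)$ be the least size of a set $S\subseteq X\setminus\{x\}$ with $f(\mathbf u)=f(\mathbf u^S)\ne f(\mathbf u^{S\cup\{x\}})$, or $\infty$ if there is none. Dropping the requirement $f(\mathbf u)=f(\mathbf u^S)$ defines $\mathrm{mscs}^{\mathbf u}_x(f)$. A *share function* is a non-increasing function $\rho$ on $\mathbb N\cup\{\infty\}$ with $\rho(0)=1$ and $\lim_k\rho(k)=\rho(\infty)=0$. The *blame* and the *modified blame* are
$$\mathbf B^\rho_x(f)=\mathbb E[\rho(\mathrm{scs}^{\mathbf u}_x(f))],\qquad \mathbf{MB}^\rho_x(f)=\mathbb E[\rho(\mathrm{mscs}^{\mathbf u}_x(f))].$$
We consider three families of share functions:

- *Threshold* shares: $\rho_r(k)=1$ for $k\le r$, and $\rho_r(k)=0$ otherwise.
- *Exponential* shares: $\rho(k)=\lambda^k$ with $0\le\lambda<1$. For these, Harder et al. proved that $\mathbf{MB}^\rho$ obeys a chain rule.
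- *Polynomial* shares: $\rho(k)=(k+1)^{-\alpha}$ with $\alpha>0$. The case $\alpha=1$, denoted $\rho_{\mathrm{frac}}$, is the original blame of Chockler and Halpern.

**Influence.** The influence is $\mathbf I_x(f)=\Pr[x\text{ is critical}]=\mathbf B^{\rho_0}_x(f)$. The *total influence* is $\mathbf I(f)=\sum_x\mathbf I_x(f)$.

**Shapley values.** The quadratic cooperative game of Hammer et al. [2000] assigns to $S\subseteq X$ the payoff $4\,\mathbb E\big[(\mathbb E[f\mid\mathbf u_S]-\frac12)^2\big]$. Up to an additive constant, this equals $4\sum_{\emptyset\ne T\subseteq S}\hat f(T)^2$. Its Shapley value is therefore (cf. [Owen, 2014])
$$\mathbf S_x(f)=4\sum_{T\ni x}\frac{\hat f(T)^2}{|T|}.$$
This is an IVF [Harder et al., 2023]. It satisfies $\mathbf S_x(f)\le\mathbf I_x(f)$ and $\sum_x\mathbf S_x(f)=4\mathrm{Var}(f)$.

## 3 Distance to Criticality

In this section, we collect the combinatorial facts behind our bounds. We abbreviate
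$$d_x(\mathbf u)=\mathrm{mscs}^{\mathbf u}_x(f).$$
This is the Hamming distance from $\mathbf u$ to the set of assignments at which $x$ is critical. It suffices to study $d_x$, because the two versions of blame agree up to a factor of two.

**Lemma 1.** *For every share function $\rho$, we have $\frac12\mathbf{MB}^\rho_x(f)\le\mathbf B^\rho_x(f)\le\mathbf{MB}^\rho_x(f)$.*

The distances of different variables are tied together as follows.

**Lemma 2.** *Let $x,y$ be variables and $\mathbf u,\mathbf v$ assignments. Then:*

1. *$d_x(\mathbf u^x)=d_x(\mathbf u)$ and $|d_x(\mathbf u)-d_x(\mathbf u^y)|\le1$.*
2. *(Locality) If $d_x(\mathbf u)\ne d_x(\mathbf u^y)$, then $d_y(\mathbf u)\le\max\{d_x(\mathbf u),d_x(\mathbf u^y)\}$.*
3. *If $f(\mathbf u)\ne f(\mathbf v)$, then $\sum_{x:\,\mathbf u(x)\ne\mathbf v(x)}1/(d_x(\mathbf u)+1)\ge1$.*

Intuitively, locality says that $y$ can alter the responsibility of $x$ only if $y$ is itself about as responsible as $x$. Its proof extends to all distances an observation on two-dimensional subcubes that goes back to Simon [1983].

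Statement (3) says that the responsibilities form a fractional certificate. Such certificates were recently used by Turturean [2026] to find influential variables. Our arguments are independent of that work.

*Example.* Let $f=x\lor yz$ and let $\mathbf u$ set all variables to one. Then $d_x(\mathbf u)=1$ and $d_x(\mathbf u^y)=0$, so locality gives $d_y(\mathbf u)\le1$. Indeed, flipping $x$ makes $y$ critical.

## 4 Lower Bounds on Blame

### 4.1 A KKL Theorem for Every Radius

For an integer $r\geq0$, put
$$\beta_x(r)=\Pr[d_x\le r]=\mathbf{MB}^{\rho_r}_x(f).$$
Lower bounds on these values apply to every share function, since $\mathbf{MB}^\rho_x(f)\ge\rho(r)\beta_x(r)$.

**Theorem 1.** *Let $r\ge0$ be an integer. If $\beta_x(r)\le\frac12$ for all $x$, then*
$$\sum_x\frac{\beta_x(r)}{\ln(1/\beta_x(r))}\ \ge\ c\,(r+1)^2\,\mathrm{Var}(f).$$

For $r=0$, this is the inequality of Talagrand [1994]. The new feature is the factor $(r+1)^2$. At radius $r$, a function of $n$ variables behaves as if it had only $n/(r+1)^2$ of them.

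**Corollary 1.**

1. *If $r+1\le\sqrt n$, then some variable $x$ satisfies*
$$\beta_x(r)\ \ge\ c\,\mathrm{Var}(f)\,\frac{(r+1)^2}{n}\ln\frac{en}{(r+1)^2}.$$
2. *Some variable $x$ satisfies $d_x\le C\sqrt{n/\mathrm{Var}(f)}$ on more than half of all assignments.*

For constant variance, statement (1) is optimal for every $r$ (Section 5), and the majority function shows that (2) is optimal. Note that the variable in (2) does not depend on the assignment.

*Example.* Consider any balanced voting rule and let $r=\lfloor n^{1/3}\rfloor$. KKL provides a voter who is decisive with probability $\Omega(\ln n/n)$. Corollary 1 provides a voter who is within $r$ votes of being decisive with probability $\Omega(\ln n/n^{1/3})$.

Let us explain the idea of the proof. Suppose that typically $m\ll r^2$ variables have $d_x\le r$. By locality, the function $(1-d_x/r)_+$ then reacts to only about $m$ variables, and to each by at most $1/r$. Its squared gradient is about $m/r^2\ll1$, so it should be nearly constant. But it vanishes on half of all assignments, so it should be nearly zero. Thus even fewer variables have $d_x\le r/2$. Descending in this way to radius zero shows that $f$ is almost constant.

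This descent resembles De Giorgi's iteration for elliptic equations. The difficulty is that $m$ varies from one assignment to another. We therefore treat all dyadic radii at once, with a cutoff that depends on the assignment.

### 4.2 Squared Blame Values

The squared influences of a nearly balanced function can have a vanishing sum: for tribes, it is $O(\ln^2n/n)$. For the blame of Chockler and Halpern, this cannot happen.

**Theorem 2.** *Every non-constant Boolean function satisfies*
$$\sum_x\mathbf B^{\rho_{\mathrm{frac}}}_x(f)^2\ \ge\ \frac{c}{\ln(1/\mathrm{Var}(f))}.$$

The bound does not depend on $n$, and it remains meaningful when one outcome is very rare, as is typical for the violation of a specification.

*Example.* Let $f=x_1x_2\cdots x_m$. Then $d_x$ is binomially distributed and $\mathbf{MB}^{\rho_{\mathrm{frac}}}_x(f)=2(1-2^{-m})/m$. The sum in Theorem 2 is at most $4/m$, while $\ln(1/\mathrm{Var}(f))=\Theta(m)$. Hence the dependence on the variance is optimal.

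### 4.3 Relating Blame, Influence, and Shapley Values

The next inequality involves all three families of importance values. It states that, unless influences are large in total, most of the Shapley value belongs to variables that are close to critical on average.

**Theorem 3.** *Let $\Lambda(f)=\sum_y\mathbf I_y(f)\ln(e/\mathbf I_y(f))$. Then*
$$\sum_x\mathbf S_x(f)\,\mathbb E[d_x]\le6\,\Lambda(f)\qquad\text{and}\qquad\sum_x\frac{\mathbf S_x(f)}{\mathbf{MB}^{\rho_{\mathrm{frac}}}_x(f)}\le7\,\Lambda(f).$$

By concavity, $\Lambda(f)\le\mathbf I(f)\ln(en/\mathbf I(f))$. Together with Lemma 1, we obtain a variable $x$ with
$$\mathbf B^{\rho_{\mathrm{frac}}}_x(f)\ \ge\ \frac{2\,\mathrm{Var}(f)}{7\,\mathbf I(f)\ln(en/\mathbf I(f))}.$$
In contrast, all influences of tribes are exponentially small in $\mathbf I(f)$.

## 5 Spreading Blame Thinly

In this section, we compare our lower bounds with explicit functions. Let
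$$\mathrm{opt}_\rho(n)=\min_f\max_x\mathbf B^\rho_x(f),$$
where $f$ ranges over the Boolean functions on $n$ variables with $\mathrm{Var}(f)\ge\frac18$.

Our examples interpolate between tribes and majority. The variables are split into $N$ blocks of size $m$, and the outcome is one if some block reaches a given quota of ones.

**Lemma 3.** *Let $N\ge2$ and suppose that $\theta=\sqrt{(\ln N)/m}\le\frac1{26}$. For a suitable quota, this function has variance at least $\frac18$ and, for all $x$, all share functions $\rho$, and all $\ell\in\mathbb N$,*
$$\mathbf{MB}^\rho_x(f)\ \le\ \frac{C\theta}{N}\sum_{i=0}^{\ell}\rho(i)\,e^{13\theta i}+\rho(\ell+1).$$

**Theorem 4.** *The following bounds hold. In the first two rows, $s\le\sqrt n$ and the constants are absolute. In the other rows, they may depend on $\alpha$.*

| Share function | $\mathrm{opt}_\rho(n)$ |
|---|---|
| $\rho_r$, with $s=r+1$ | $\Theta\big(\frac{s^2}{n}\ln\frac{en}{s^2}\big)$ |
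| $\lambda^k$, with $s=1/(1-\lambda)$ | $\Theta\big(\frac{s^2}{n}\ln\frac{en}{s^2}\big)$ |
| $(k+1)^{-\alpha}$, with $\alpha<1$ | $\Theta(n^{-\alpha/2})$ |
| $\rho_{\mathrm{frac}}$ | $\Omega(1/\sqrt n)$ and $O(\sqrt{\ln n/n})$ |
| $(k+1)^{-\alpha}$, with $\alpha>1$ | $\Omega\big((n\ln n)^{-\alpha/(\alpha+1)}\big)$ and $O\big(n^{-\alpha/(\alpha+1)}\big)$ |

All upper bounds are attained by monotone functions, so they are realized by voting rules.

*Example.* Under majority with $n$ odd, $d_x$ is the deviation of a binomial variable from its mean. Every voter therefore has $\rho_{\mathrm{frac}}$-blame $\Theta(\ln n/\sqrt n)$. By Theorem 4, majority does not minimize the largest blame: a rule with about $\ln n\ln\ln n$ blocks does better by a factor of order $\sqrt{\ln n}$.

## 6 Conclusion

This paper extended the KKL theorem and Talagrand's inequality from influence to blame. The resulting bounds are optimal up to constants for all threshold and exponential share functions, and for polynomial ones with $\alpha<1$. For the blame of Chockler and Halpern, we found the optimal bound on the sum of squares.

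Two gaps remain. We have determined $\mathrm{opt}_{\rho_{\mathrm{frac}}}(n)$ only up to a factor of $\sqrt{\ln n}$, and we conjecture that the upper bound is the truth. We also do not know whether every balanced function has a variable with $\mathbb E[d_x]=O(\mathbf I(f))$. This would close the gap in the last row of Theorem 4.

## Appendix

### A Notation and Standard Tools

For vectors, $|\cdot|$ is the Euclidean norm. We use the following known inequalities.

**(T1) Poincaré inequality** [O'Donnell, 2014]. Every real function $g$ satisfies $\mathrm{Var}(g)\le\frac14\sum_y\mathbb E[(\nabla_yg)^2]$.

**(T2) Talagrand's inequality** [Talagrand, 1994]. If each $\nabla_yg$ vanishes outside a set of measure $b_y\in(0,1)$, then
$$\mathrm{Var}(g)\le\frac12\sum_y\frac{\mathbb E[(\nabla_yg)^2]}{\ln(1/b_y)}.$$
To obtain this form, let $h_y$ be the difference of the two cofactors of $g$ with respect to $y$, so that $|h_y|=|\nabla_yg|$. Then $\mathrm{Var}(g)=\frac14\sum_y\int_0^1\sum_Tt^{|T|}\hat h_y(T)^2\,dt$. By hypercontractivity and Hölder's inequality, the inner sum is at most $\|h_y\|_{1+t}^2\le b_y^{(1-t)/2}\|h_y\|_2^2$. Integrating over $t$ gives the claim.

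**(T3) Convex distance inequality** [Talagrand, 1995]. For a nonempty set $A$ of assignments, let
$$D_A(\mathbf u)=\max_{a\ge0,\ |a|=1}\ \min_{\mathbf v\in A}\sum_{x:\,\mathbf u(x)\ne\mathbf v(x)}a_x.$$
Then $\Pr[A]\cdot\Pr[D_A\ge t]\le e^{-t^2/4}$ for all $t\geq0$.

### B Proofs for Section 3

**Proof of Lemma 1.** The upper bound follows from $\mathrm{scs}\ge\mathrm{mscs}$.

For the lower bound, let $S$ attain $d_x(\mathbf u)=d_x(\mathbf u^x)$. If $S=\emptyset$, then $\mathrm{scs}$ vanishes at both $\mathbf u$ and $\mathbf u^x$. Otherwise $f(\mathbf u)=f(\mathbf u^x)$, and one of the distinct values $f(\mathbf u^S)$ and $f(\mathbf u^{S\cup\{x\}})$ equals this common value. So $\mathrm{scs}=\mathrm{mscs}$ at one of $\mathbf u$ and $\mathbf u^x$. Since $\rho\ge0$, averaging over the pairs $\{\mathbf u,\mathbf u^x\}$ gives the claim. ∎

**Proof of Lemma 2.** (1) The function $d_x$ is the distance to a set that is invariant under flipping $x$.

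(2) Since $d_y(\mathbf u)=d_y(\mathbf u^y)$, we may assume that $d_x(\mathbf u)=k$ and $d_x(\mathbf u^y)=k+1$. Let $\mathbf w$ be an assignment at distance $k$ from $\mathbf u$ at which $x$ is critical. Then $\mathbf w^y$ is at distance $k$ from $\mathbf u^y$, so $x$ is not critical at $\mathbf w^y$. If $y$ were critical at neither $\mathbf w$ nor $\mathbf w^x$, we would get the contradiction
$$f(\mathbf w^y)=f(\mathbf w)\ne f(\mathbf w^x)=f(\mathbf w^{\{x,y\}}).$$
Hence $d_y(\mathbf u)\le k+1$.

(3) Among the variables on which $\mathbf u$ and $\mathbf v$ differ, choose an inclusion-minimal set $S$ with $f(\mathbf u^S)\ne f(\mathbf u)$. Each $x\in S$ is critical at $\mathbf u^{S\setminus\{x\}}$, so $d_x(\mathbf u)+1\le|S|$. Now sum over $x\in S$. ∎

### C Proofs for Section 4

#### The Multiscale Cutoff

Theorems 1 and 2 use the same construction. Fix weights $w_x>0$ and an integer $J\ge0$. Put $R=2^J$ and $\varepsilon=2^{-10}$. All quantities below are functions of the assignment.

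Let
$$M(s)=\sum_{x:\,d_x\le s}w_x,\qquad W=\frac{M(2R)}{R^2}.$$
For $0\le j\le J$, the vector $v_j$ records the variables that are within distance $2^j$ of criticality:
$$v_{j,x}=\sqrt{w_x}\;2^{-j}\,(1-2^{-j}d_x)_+ .$$
A scalar $z$ detects whether there are too many such variables at the top scale:
$$s^*=\min\big(\{s\in\mathbb N:M(s)>R^2\}\cup\{2R\}\big),\qquad z=2-s^*/R\in[0,2].$$
Scale $j$ is switched off once the scales from $j$ upward carry too much mass:
$$N_j=\Big(z^2+\sum_{i=j}^J|v_i|^2\Big)^{1/2},\qquad\chi_j=(1-N_j/\varepsilon)_+,\qquad\Theta_{j,x}=\chi_j\,v_{j,x}.$$
Finally, let $\Theta$ be the vector of all $\Theta_{j,x}$, and let $Q=\min(N_0^2,\varepsilon^2)$.

The definitions give, for $j<J$,
$$|v_j|\le2|v_{j+1}|,\qquad4^{-j}M(2^j)\le16\,|v_{j+1}|^2,\tag{C.1}$$
and at the top scale
$$|v_J|^2\le W,\qquad z^2\le4W,\qquad z<1\implies M(R)\le R^2.\tag{C.2}$$

**Lemma 4.** *The differences $\nabla_y\Theta$ and $\nabla_y\chi_0$ vanish wherever $d_y>2R$. Moreover:*

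1. $Q\le80\,(|\Theta|^2+W)$.
2. $\sum_yw_y\,\mathbb E|\nabla_y\Theta|^2\le16\,\mathbb E[W]+2^{-9}\,\mathbb E[Q]$.
3. $\sum_yw_y\,\mathbb E[(\nabla_y\chi_0)^2]\le C\,(\mathbb E[W]+\mathbb E[Q])$.

*Proof.* We start with (1). If $N_J>\varepsilon/2$, then $Q\le4N_J^2\le20W$ by (C.2). Otherwise, let $k$ be least with $N_k\le\varepsilon/2$. Since $\chi_j\ge\frac12$ for $j\ge k$, we have $N_k^2\le4|\Theta|^2+4W$. If $k=0$, then $Q=N_k^2$. If $k>0$, then (C.1) gives $Q\le\varepsilon^2<4N_{k-1}^2\le20N_k^2$. This proves (1).

Next, we bound the gradients of $v_j$ and $z$. If $\nabla_yv_{j,x}\ne0$, then flipping $y$ changes $d_x$, and both of its values are at most $2^j$. By locality, $d_y\le2^j$ as well. Also $|\nabla_yv_{j,x}|\le\sqrt{w_x}\,4^{-j}$. Therefore
$$\sum_yw_y|\nabla_yv_j|^2\le\big(4^{-j}M(2^j)\big)^2.\tag{C.3}$$

By Lemma 2(1), a flip changes $s^*$ by at most one. If flipping $y$ changes $s^*$, then it changes $M(s)$ for some integer $s<2R$. So some $d_x$ moves between $s$ and $s+1$, and locality gives $d_y\le2R$. Therefore
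$$\sum_yw_y(\nabla_yz)^2\le W.\tag{C.4}$$
As $\Theta$ and $\chi_0$ are functions of $z$ and the $v_j$, the first claim of the lemma follows too.

For (2) and (3), let $a=a(\mathbf u)$ be the least $j$ with $N_j(\mathbf u)<\varepsilon$, and $a=J+1$ if there is none. If $a=J+1$, put $\Delta_y(\mathbf u)=0$. Otherwise put
$$\Delta_y(\mathbf u)=\Big((\nabla_yz)^2+\sum_{j=a}^J|\nabla_yv_j|^2\Big)^{1/2}.$$
In the latter case $z<1$, so by (C.2) the right side of (C.3) is at most $W$ for $j=J$. Using (C.1) for $j<J$, and then $N_a^2\le Q\le\varepsilon^2$, we get
$$\sum_yw_y\Delta_y^2\le2W+256\sum_{j=a+1}^J|v_j|^4\le2W+256\,N_a^4\le2W+256\,\varepsilon^2Q.\tag{C.5}$$
The final bound also holds when $a=J+1$.

Now consider a pair $\{\mathbf u,\mathbf u^y\}$, named so that $a=a(\mathbf u)\le a(\mathbf u^y)$. For $j<a$, the cutoff $\chi_j$ vanishes at both assignments. For $j\ge a$, the triangle inequality gives $|\nabla_yN_j|\le\Delta_y(\mathbf u)$. So $|\nabla_y\chi_j|\le\Delta_y(\mathbf u)/\varepsilon$ for all $j$. From
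$$\nabla_y\Theta_{j,x}=\chi_j(\mathbf u^y)\,\nabla_yv_{j,x}+v_{j,x}(\mathbf u)\,\nabla_y\chi_j$$
and $\sum_{j\ge a}|v_j(\mathbf u)|^2\le\varepsilon^2$, we obtain $|\nabla_y\Theta|\le2\Delta_y(\mathbf u)$. Averaging over all pairs yields
$$\mathbb E|\nabla_y\Theta|^2\le8\,\mathbb E[\Delta_y^2],\qquad\mathbb E[(\nabla_y\chi_0)^2]\le2\varepsilon^{-2}\,\mathbb E[\Delta_y^2].$$
Since $8\cdot256\,\varepsilon^2=2^{-9}$, statements (2) and (3) follow from (C.5). ∎

#### A KKL Theorem for Every Radius

**Proof of Theorem 1.** Put $w_x=1/\ln(1/\beta_x(r))$ and $\Sigma=\sum_xw_x\beta_x(r)$. By (T2), every $g$ such that each $\nabla_yg$ vanishes where $d_y>r$ satisfies
$$\mathrm{Var}(g)\le\tfrac12\sum_yw_y\,\mathbb E[(\nabla_yg)^2].\tag{C.6}$$
Taking $g=f$ proves the theorem for $r\le1$. For $r\ge2$, choose $J$ with $2R\le r<4R$. Then
$$\mathbb E[W]\le\frac{\Sigma}{R^2}\le\frac{16\,\Sigma}{(r+1)^2}.$$
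It remains to show that $\mathrm{Var}(f)\le C\,\mathbb E[W]$.

Each $\Theta_{j,x}$ vanishes where $d_x>r$, hence on at least half of all assignments. By the Cauchy–Schwarz inequality, $\mathbb E[\Theta_{j,x}^2]\le2\mathrm{Var}(\Theta_{j,x})$. We apply (C.6) to each $\Theta_{j,x}$ and use Lemma 4(2):
$$\mathbb E|\Theta|^2\le16\,\mathbb E[W]+2^{-9}\,\mathbb E[Q].$$
Substituting this into Lemma 4(1) and noting that $80\cdot2^{-9}<\frac16$, we obtain
$$\mathbb E[Q]\le C\,\mathbb E[W].\tag{C.7}$$

Now let $g=f\chi_0$. Then $(f-g)^2\le(1-\chi_0)^2=Q/\varepsilon^2$, and
$$\nabla_yg(\mathbf u)=\chi_0(\mathbf u)\,\nabla_yf(\mathbf u)+f(\mathbf u^y)\,\nabla_y\chi_0(\mathbf u).$$
For the first term, we have
$$\chi_0^2\sum_yw_y(\nabla_yf)^2=\chi_0^2\,|v_0|^2\le\chi_0^2N_0^2\le Q.$$
The second term is controlled by Lemma 4(3). Both terms vanish where $d_y>r$. So (C.6) and (C.7) give $\mathrm{Var}(g)\le C\,\mathbb E[W]$. Finally,
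$$\mathrm{Var}(f)\le2\mathrm{Var}(g)+2\,\mathbb E[(f-g)^2]\le C\,\mathbb E[W].\qquad∎$$

**Proof of Corollary 1.** (1) Let $b=\max_x\beta_x(r)$ and $q=(r+1)^2/n\le1$. If $b>\frac12$ or $b\ge\sqrt{q/e}$, the claim is immediate, because $q\ln(e/q)\le C\sqrt q$. Otherwise Theorem 1 gives
$$b\ge c\,q\,\mathrm{Var}(f)\ln(1/b)\ge\tfrac c2\,q\,\mathrm{Var}(f)\ln(e/q).$$

(2) If all $\beta_x(r)$ are at most $\frac12$, then the sum in Theorem 1 is at most $n$. This is impossible once $c(r+1)^2\mathrm{Var}(f)>n$. ∎

#### Squared Blame Values

**Proof of Theorem 2.** Use the multiscale cutoff with all $w_x=1$ and with $R\ge4n$. Then $W\le n/R^2$. Write $b_x=\mathbf{MB}^{\rho_{\mathrm{frac}}}_x(f)$.

Since $\sum_jv_{j,x}\le2/(d_x+1)$, we have $\sum_j(\mathbb E\,\Theta_{j,x})^2\le4b_x^2$. By (T1) and Lemma 4(2),
$$\mathbb E|\Theta|^2\le4\sum_xb_x^2+4\,\mathbb E[W]+2^{-11}\,\mathbb E[Q].$$
Together with Lemma 4(1), this gives
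$$\mathbb E[Q]\le C\sum_xb_x^2+Cn/R^2.\tag{C.8}$$

We now bound $\mathbb E[Q]$ from below. Let $\sigma=\big(\sum_x(d_x+1)^{-2}\big)^{1/2}$. For each $x$, the scale $j$ with $2(d_x+1)\le2^j<4(d_x+1)$ has $v_{j,x}\ge1/(8(d_x+1))$. Thus $N_0\ge\sigma/8$.

Let $A$ be the preimage of the less likely value of $f$, and let $\mu=\Pr[A]\in[\mathrm{Var}(f),\frac12]$. Taking $a_x=1/(\sigma\cdot(d_x+1))$ and using Lemma 2(3) shows that $D_A\ge1/\sigma$ outside $A$. By (T3) with $t^2=4\ln(4/\mu)$, we have $\Pr[D_A\ge t]\le\frac14$. So with probability at least $\frac14$, an assignment lies outside $A$ and has $\sigma\ge1/t$. Therefore
$$\mathbb E[Q]\ge\frac14\min\Big(\varepsilon^2,\frac1{256\ln(4/\mu)}\Big)\ge\frac c{\ln(1/\mathrm{Var}(f))}.$$
Insert this into (C.8), let $R\to\infty$, and apply Lemma 1. ∎

#### Relating Blame, Influence, and Shapley Values

Let $L=-\frac12\sum_y\nabla_y$. The heat semigroup $e^{tL}$ multiplies the Fourier coefficient of $S$ by $e^{-t|S|}$, preserves positivity, and commutes with every $\nabla_y$. Direct calculation gives
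$$\mathbb E[g\,Lh]=-\tfrac14\sum_y\mathbb E[\nabla_yg\,\nabla_yh],\qquad2h\,Lh=L(h^2)-\tfrac12\sum_y(\nabla_yh)^2.\tag{C.9}$$
Put $U=e^{tL}(f-\frac12)$, so that $|U|\le\frac12$. All integrals below are over $t\in(0,\infty)$.

The next lemma is a discrete form of the duality between $H^1$ and BMO [Fefferman and Stein, 1972]. We include a direct proof.

**Lemma 5.** *Let $A$ be a set of assignments of measure $p>0$, and let $V=e^{tL}\mathbf 1_A$. Then*
$$Y:=\int\sum_x\mathbb E\big[|\nabla_xU|\,|\nabla_xV|\big]\,dt\ \le\ \frac p2+4p\ln\frac1p.$$

*Proof.* The integral is finite, since all gradients decay exponentially. Let $\overline V_x(\mathbf u)=\frac12(V(\mathbf u)+V(\mathbf u^x))$, which is positive for $t>0$, and put
$$F=\int\sum_x\mathbb E\Big[\frac{(\nabla_xV)^2}{\overline V_x}\Big]dt,\qquad Z=\int\sum_x\mathbb E\big[\overline V_x(\nabla_xU)^2\big]dt.$$
Then $Y\le\frac12(F+Z)$.

The logarithmic mean is at most the arithmetic mean, so (C.9) gives
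$$-\frac d{dt}\mathbb E[V\ln V]=\tfrac14\sum_x\mathbb E[\nabla_xV\,\nabla_x\ln V]\ge\tfrac14\sum_x\mathbb E\Big[\frac{(\nabla_xV)^2}{\overline V_x}\Big].$$
As $\mathbb E[V\ln V]$ decreases from $0$ to $p\ln p$, we get $F\le4p\ln(1/p)$.

Again by (C.9),
$$\frac d{dt}\mathbb E[VU^2]=-\tfrac12\sum_x\mathbb E[\nabla_xV\,\nabla_x(U^2)]-\tfrac12\sum_x\mathbb E\big[\overline V_x(\nabla_xU)^2\big].$$
The quantity $\mathbb E[VU^2]$ starts at $p/4$ and stays non-negative, and $|\nabla_x(U^2)|\le|\nabla_xU|$. Integrating gives $Z\le p/2+Y$. Hence $Y\le p/2+F$. ∎

**Proof of Theorem 3.** Fix $x$ and put
$$h=\nabla_xU,\qquad g_x=h^2,\qquad G_x=\sum_y\mathbb E|\nabla_yg_x|.$$
Since $\mathbb E[g_x]=4\sum_{T\ni x}e^{-2t|T|}\hat f(T)^2$, we have
$$\mathbf S_x(f)=2\int\mathbb E[g_x]\,dt.\tag{C.10}$$

At time zero, $g_x$ is supported where $d_x=0$. We first bound how far its mass moves from there. By (C.9) and $\nabla_xh=2h$, we have $\partial_tg_x\le Lg_x-2g_x$. Using $d_x\ge0$ and $|\nabla_yd_x|\le1$,
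$$\frac d{dt}\mathbb E[d_xg_x]\le\tfrac14G_x-2\,\mathbb E[d_xg_x].$$
Since $\mathbb E[d_xg_x]$ vanishes at $t=0$ and as $t\to\infty$, it follows that
$$\int\mathbb E[d_xg_x]\,dt\le\tfrac18\int G_x\,dt.\tag{C.11}$$

Next, reveal the variables one at a time. The martingale increment of $d_x$ at variable $y$ is at most $\frac12$ in absolute value. That of $g_x$ has expected absolute value at most $\frac12\mathbb E|\nabla_yg_x|$. The covariance of $d_x$ and $g_x$ is the sum of the expected products of these increments, so
$$\mathbb E[d_x]\,\mathbb E[g_x]\le\mathbb E[d_xg_x]+\tfrac14G_x.$$
With (C.10) and (C.11), we obtain
$$\mathbf S_x(f)\,\mathbb E[d_x]\le\tfrac34\int G_x\,dt.\tag{C.12}$$

It remains to sum over $x$. Factoring the difference of squares gives
$$\mathbb E|\nabla_yg_x|\le2\,\mathbb E\big[|\nabla_xU|\,|\nabla_xe^{tL}\nabla_yf|\big].$$
Write $I_y=\mathbf I_y(f)$. The function $\nabla_yf$ is the difference of the indicators of two sets, each of measure $I_y/2$. Applying Lemma 5 to both sets,
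$$\int\sum_x\mathbb E|\nabla_yg_x|\,dt\le I_y+8I_y\ln(2/I_y)\le8I_y\ln(e/I_y).$$
Summing over $y$ and using (C.12) proves the first inequality. The second follows because $1/\mathbf{MB}^{\rho_{\mathrm{frac}}}_x(f)\le1+\mathbb E[d_x]$ by Jensen's inequality, and $\sum_x\mathbf S_x(f)\le\mathbf I(f)\le\Lambda(f)$. ∎

### D Proofs for Section 5

**Proof of Lemma 3.** Let $K$ be binomial with parameters $m-1$ and $\frac12$. Write $b(j)=\Pr[K=j]$ and $T(j)=\Pr[K\ge j]$. Let $h$ be the least integer with $T(h)\le1/N$, and take the quota $h+1$.

By symmetry and Hoeffding's inequality,
$$\tfrac{m-1}2<h\le\tfrac{m+1}2+\theta m/\sqrt2.$$
Note that $\theta m\ge26\ln2$ and $1/\theta\le\theta m/\ln2$. So every integer $0\le j\le h+1/\theta$ satisfies $j+1\le m/2+3\theta m$, and thus
$$\frac{b(j)}{b(j+1)}=\frac{j+1}{m-j-1}\le\frac{1+6\theta}{1-6\theta}\le e^{13\theta}.\tag{D.1}$$
Consequently $1/N\ge T(h)\ge e^{-13}b(h)/\theta$. Since $b$ decreases from $h$ on, (D.1) yields
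$$b(h\pm i)\le e^{13}\,\frac\theta N\,e^{13\theta i}\qquad\text{for all }i\ge0.$$

A variable $x$ is critical only if exactly $h$ other variables of its block are one. Hence $d_x\ge|K-h|$, where $K$ counts the ones among these other variables. This gives the bound on $\mathbf{MB}^\rho_x(f)$.

By (D.1), we also have $1/N<T(h-1)\le3T(h)$. A block reaches the quota with probability $\frac12(T(h)+T(h+1))$, which therefore lies in $[\frac1{6N},\frac1N]$. So $\Pr[f=0]\in[\frac14,e^{-1/6}]$ and $\mathrm{Var}(f)\ge\frac18$. ∎

**Proof of Theorem 4.** By Lemma 1, we may work with the modified blame.

*Lower bounds.* For threshold shares, use Corollary 1(1). For exponential shares, $\lambda^k\ge1/e$ whenever $k\le s-1$, so the same corollary applies with $r=\lfloor s\rfloor-1$. For polynomial shares with $\alpha\le1$, use Corollary 1(2).

Let $\alpha>1$ and $b=\max_x\mathbf{MB}^\rho_x(f)$. All influences are at most $b$, and (T1) gives $nb\ge\frac12$. By Theorem 3, some variable $x$ has
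$$\mathbb E[d_x]\le12\,nb\ln(e/b)=O(nb\ln n).$$
By Jensen's inequality, $b\ge(1+\mathbb E[d_x])^{-\alpha}\ge(Cnb\ln n)^{-\alpha}$. Solving for $b$ gives the claim.

*Upper bounds.* We apply Lemma 3 with $m=\lfloor n/N\rfloor$ and leave the remaining variables unused.

Threshold and exponential shares satisfy $\rho(i)\le e^{1-i/s}$. Put $q=n/s^2$. If $q$ is below a large constant, the function $f=x$ suffices. Otherwise let $N=\lfloor q/(2000\ln q)\rfloor$. Then $m\ge676\,s^2\ln N$, so $\theta\le1/(26s)$. Letting $\ell\to\infty$, we get
$$\mathbf{MB}^\rho_x(f)\le\frac{C\theta}N\sum_{i\ge0}e^{-i/(2s)}=O\Big(\frac1N\Big)=O\Big(\frac{\ln q}q\Big).$$

For polynomial shares, we may assume that $n$ is large. Put $D=\theta m=\sqrt{m\ln N}$ and $\ell=\lfloor D/26\rfloor$. Then $e^{13\theta\ell}\le\sqrt N$ and $\rho(\ell+1)=O(D^{-\alpha})$. The terms with $1/\theta<i\le\ell$ contribute $O(\theta^\alpha/\sqrt N)$, which is $O(D^{-\alpha})$ because $\theta=(\ln N)/D$. Since $\theta/N\le2D/n$ and $1/\theta\le2D$, we obtain
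$$\mathbf{MB}^\rho_x(f)=O\Big(\frac Dn\sum_{i\le2D}(i+1)^{-\alpha}+D^{-\alpha}\Big).$$
The claimed bounds follow from these choices:

- For $\alpha<1$, take $N=2$, so that $D=\Theta(\sqrt n)$.
- For $\alpha=1$, take $N=\lceil\ln n\ln\ln n\rceil$, so that $D=\Theta(\sqrt{n/\ln n})$.
- For $\alpha>1$, take $N=\lceil n^{(\alpha-1)/(\alpha+1)}\ln n\rceil$, so that $D=\Theta(n^{1/(\alpha+1)})$.

In each case, $\theta\le\frac1{26}$ for large $n$. ∎
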